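\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\P{\mathcal{P}}
\def\kk{\mathbf{k}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{null}

\begin{document}

\title[Lifting paths via a spectral invariant]{Lifting paths from the shape invariant via a spectral invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hind and Zhang found an obstruction and a construction for lifting a path of area classes to an isotopy of Lagrangian tori in a four-dimensional ball, integral ellipsoid or polydisk. We give a short proof of both halves of their theorem. The obstruction, originally obtained from symplectic field theory, follows from the basic properties of one Hamiltonian spectral invariant, and holds under a weaker hypothesis. The construction uses an explicit fold and a Hamiltonian flow in the plane.
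\end{abstract}

\maketitle
\tableofcontents

\section{Notation}

On $\C^2$ put $p_j=\pi|z_j|^2$ and $q_j=\frac{1}{2\pi}\arg z_j\in\R/\Z$. The standard symplectic form is $\omega=d\lambda$ with $\lambda=p_1dq_1+p_2dq_2$, the moment map is $\mu=(p_1,p_2)$, and the product tori are $L(r,s)=\mu^{-1}(r,s)$ for $r,s>0$. The open disk of area $\alpha$ centered at $0\in\C$ is $D(\alpha)$.

The letter $X$ always denotes one of the following open domains, to which we attach three constants $k$, $b$, $w$.
\[
\begin{array}{l|ccc}
X & k & b & w\\ \hline
B^4(R)=\{p_1+p_2<R\} & 1 & R & R/3\\
E(a,b)=\{p_1/a+p_2/b<1\},\ \ b/a\in\Z_{\ge2} & b/a & b & a/2\\
P(c,d)=\{p_1<c,\ p_2<d\},\ \ c\le d & 0 & d & c/2
\end{array}
\]
In each case $X\subset\{kp_1+p_2<b\}$ and $(k+2)w\le b$.

Hamiltonian vector fields are defined by $\iota_{X_H}\omega=dH$, so a function $H(p)$ moves $q$ with velocity $-\nabla H$. The flow of $H$ is $\phi_H^t$, and $\|H\|=\int_0^1(\max H_t-\min H_t)\,dt$. The displacement energy $e(Y)$ of a compact set $Y\subset\C^2$ is the infimum of $\|H\|$ over compactly supported $H$ with $\phi_H^1(Y)\cap Y=\emptyset$.

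\section{Introduction}

Let $\mathcal L(X)$ be the space of Lagrangian tori in $X$ that are Hamiltonian isotopic in $\C^2$ to some $L(r,s)$ with $r\le s$. By a theorem of Chekanov \cite{Che96}, the torus determines the pair $(r,s)$. This defines a map $\P:\mathcal L(X)\to\{0<r\le s\}$, whose image is the reduced Hamiltonian shape invariant of $X$. Hind and Zhang \cite{HZ23} asked which paths can be lifted through $\P$, and used their answer to find disconnected fibers. We reprove their answer without using any result of \cite{HZ23} or any computation of the shape invariant.

\subsection{Hamiltonian knottedness}

For $(r,s)\in\mu(X)$, a torus in $\P^{-1}(r,s)$ is \emph{knotted} if no Hamiltonian isotopy of $X$ carries it to $L(r,s)$. The path lifting theorem below has the following consequence.

\begin{cor}\label{cor-knot}
Let $(r,s)\in\mu(X)$ satisfy $0<r\le s$, $r<w$ and $(k+1)r+s\ge b$. Then $\P^{-1}(r,s)$ contains a knotted torus.
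\end{cor}

The corresponding statements in \cite{HZ23} also list the edge $r=w$. The lifting theorem from which they are derived requires $r<w$, and we make no claim about that edge.

\subsection{Path lifting}

\begin{dfn}
A smooth path $\gamma(t)=(r_t,s_t)$, $t\in[0,T]$, in $\{0<r\le s\}$ \emph{lifts} to $\mathcal L(X)$ if there is a smooth family $L_t\in\mathcal L(X)$ with $L_0=L(r_0,s_0)$ and $\P(L_t)=\gamma(t)$.
\end{dfn}

\begin{theorem}[Path lifting]\label{thm-main}
Let $\gamma$ be such a path, with $\gamma(0)\in\mu(X)$ and $\gamma(T)\notin\mu(X)$.
\begin{itemize}
\item[(I)] Suppose that $(k+1)r_t+s_t\ge b$ for all $t$, and that $\{t\mid r_t<s_t\}$ is an interval, possibly empty. Then $\gamma$ does not lift to $\mathcal L(X)$.
\item[(II)] Suppose that for some $t_*\in[0,T]$ we have $\gamma([0,t_*])\subset\mu(X)$, $(k+1)r_{t_*}+s_{t_*}<b$, and $r_t<w$ for all $t\in[t_*,T]$. Then $\gamma$ lifts to $\mathcal L(X)$.
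\end{itemize}
\end{theorem}

\begin{remark}
This contains the three path lifting theorems of \cite{HZ23} (Theorems 2.10--2.12 of the arXiv version). Part (I) there assumes that $r_t/s_t$ is monotone: the arXiv statements say non-decreasing, while the proof uses non-increasing. Either assumption makes $\{t\mid r_t<s_t\}$ an interval, so both readings are covered. So is every path that avoids the diagonal. Part (II) for ellipsoids there allows a second alternative at $t_*$, namely $s<(k-1)r$ and $r<a/2$. This implies $(k+1)r+s<2kr<b$, so it is covered as well.
\end{remark}

Part (I) comes from an estimate for the displacement energy. If a Lagrangian isotopy $L_t$ starts at a product torus, we transport the standard basis of $H_1(L_0;\Z)$ along it. The periods of $\lambda$ on this basis form the \emph{area class} $x(t)=(x_1(t),x_2(t))$.

\begin{theorem}\label{thm-energy}
Let $\kk=(k_1,k_2)\in\Z^2_{\ge0}$ and $b>0$. Let $\{L_t\}_{t\in[0,T]}$ be a Lagrangian isotopy in $\{\kk\cdot\mu<b\}$ that starts at a product torus. If
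\[ x_1(t)\le x_2(t)\quad\text{and}\quad x_1(t)+\kk\cdot x(t)\ge b\qquad\text{for all }t, \]
then $e(L_T)>x_1(T)+\kk\cdot x(T)-b$.
\end{theorem}

For a lift we have $e(L_T)=x_1(T)$, so the conclusion reads $\kk\cdot x(T)<b$. Theorem \ref{thm-energy} is proved by composing the flow of a tall peak over $L_t$ with the inverse of the loop of rotations generated by $b-\kk\cdot\mu$. The spectral invariant of the composition is continuous in $t$. The index calculation shows that the relevant actions at the foot of the peak lie close to $x_1+\kk\cdot x-b+\Z(x_2-x_1)$. These values are separated by gaps, and the invariant cannot fall through a gap if the peak is raised fast enough.

\subsection{Related work}

The proof of (I) in \cite{HZ23} produces a finite energy curve and follows it through a sequence of degenerations, using the analysis of holomorphic buildings by Hind and Opshtein \cite{HO20}. The later papers \cite{HK26,HZ26} on the shape invariant also rely on neck stretching. Paths with linear flux were studied in \cite{EGM18} through Poisson bracket invariants and in \cite{STV18} through the Fukaya algebra. In the present proof, Floer theory enters only through the five standard properties listed in subsection \ref{ssec-spectral}.

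Several of our ingredients are borrowed. Testing a Lagrangian torus with a radial Hamiltonian in a Weinstein neighborhood, and reading off a Maslov index from the selected orbit, is due to Viterbo \cite{Vit90}. See \cite{Gin07,CZ24} for versions with spectral invariants. Chekanov \cite{Che96} studied capacities of nearby tori as functions of their area class. Chekanov and Schlenk \cite[Theorem 1.2]{CS16} used displacement energy to obstruct Hamiltonian isotopies between product tori in a ball, with the same threshold $2r+s$. The effect of a Hamiltonian loop on actions and indices is classical \cite{Sei97,Sch00}. We have not seen these ideas combined as in Section \ref{sec-obs}.

The fold in Section \ref{sec-con} is that of \cite{HO20,HZ23}. Writing it in action-angle coordinates removes the auxiliary layer-by-layer embedding of \cite{HZ23}, and a single flow replaces the inductive wrapping. The picture behind this flow, two curves that cross twice with one crossing removed by a displacement, recalls the use of a punctured torus in \cite{Gut08}.

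\section{Background and preliminary}

\subsection{Area classes}

We use the following classical facts.
\begin{itemize}
\item[(L1)] A Lagrangian isotopy with constant area class is induced by a Hamiltonian isotopy \cite{Cha83}.
\item[(L2)] $e(L(r,s))=\min(r,s)$, see \cite[Section 2]{CS16}. A compact subset of $D(c)\times\C$ has displacement energy less than $c$.
\item[(L3)] Give $\T^2\times\R^2$ coordinates $(q,y)$ and the form $\sum dy_j\wedge dq_j$. The \emph{standard chart} of a product torus $L(x)$ is given by $p=x+y$. For a Lagrangian isotopy $L_t$ that starts at a product torus, Weinstein's theorem with parameters gives a smooth family of symplectic embeddings $\Psi_t:\T^2\times\{|y|\le\ep\}\to\C^2$, for some $\ep>0$, with $\Psi_t(\T^2\times\{0\})=L_t$ and $\Psi_0$ standard. We call these \emph{charts}.
\end{itemize}
The torus $\Psi_t(\T^2\times\{y\})$ has area class $x(t)+y$. Along a loop in class $\xi\in\Z^2$, the differential $d\Psi_t$ is a loop in ${\rm Sp}(4)$ of degree $\xi_1+\xi_2$, since this holds for $t=0$.

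\begin{lemma}\label{lem-area}
Let $L_t$ be a lift of $\gamma$, and suppose that $\mathcal I=\{t\mid r_t<s_t\}$ is an interval. Then either $x(t)=(r_t,s_t)$ for all $t$, or $x(t)=(s_t,r_t)$ for all $t$.
\end{lemma}

\begin{proof}
The areas of the Maslov two classes of $L_t$ form the set
\[ x_1(t)+\Z\,(x_2(t)-x_1(t))=r_t+\Z\,(s_t-r_t). \]
So $x(t)=\gamma(t)$ for $t\notin\mathcal I$. On $\mathcal I$ the difference $x_2-x_1=\pm(s_t-r_t)$ has constant sign, and $(\min(x_1,x_2)-r_t)/(s_t-r_t)$ is a continuous integer-valued function, hence a constant. We must show that this constant is zero.

Let $t_0=\inf\mathcal I$. On $[0,t_0]$ the rescaled tori $r_t^{-1/2}L_t$ have constant area class. By (L1), a Hamiltonian diffeomorphism maps $L(x(t_0))$ to $L_{t_0}$ and respects the bases. In the image of the standard chart, $L_t$ is the graph of a closed $1$-form of class $x(t)-x(t_0)$ for $t$ near $t_0$. By (L1) again, $L_t$ is Hamiltonian isotopic to $L(x(t))$. Hence $\min(x_1,x_2)=r_t$ for these $t$.
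\end{proof}

\subsection{The spectral invariant}\label{ssec-spectral}

All our Hamiltonians will be supported in a large open cube in $\C^2$, which we regard as a subset of a closed flat symplectic torus. The action of a contractible $1$-periodic orbit $z$ of $F$ is $\int_0^1F_t(z(t))\,dt$ plus the symplectic area of a capping disk. Inside the cube this area is $\int_z\lambda$.

Let $\rho(F)$ be the spectral invariant of the fundamental class of the torus, with no normalization imposed on $F$. It has the following properties; see \cite{Sch00}, and \cite{Ush10} for (S4) and (S5).
\begin{itemize}
\item[(S1)] $\rho(0)=0$ and $\rho(F)-\rho(F')\le\int_0^1\max(F_t-F'_t)\,dt$. Thus $\rho$ is monotone and extends by uniform limits to continuous Hamiltonians.
\item[(S2)] $\rho(F\#F')\le\rho(F)+\rho(F')$, where $(F\#F')_t=F_t+F'_t\circ(\phi_F^t)^{-1}$ generates $\phi_F^t\circ\phi_{F'}^t$.
\item[(S3)] If $F$ is non-degenerate, then $\rho(F)$ is the action of a contractible $1$-periodic orbit of Conley--Zehnder index $2$.
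\item[(S4)] $\rho(H)=\max H$ if $H$ is autonomous and $C^2$-small. By monotonicity, $\rho(H)>0$ for every autonomous $H\ge0$ other than $0$.
\item[(S5)] If $H$ is supported in $U$ and $\phi_K^1(U)\cap U=\emptyset$, then $\rho(H)\le\|K\|$.
\end{itemize}

For a possibly degenerate orbit $z$, let $\ind(z)$ be the Robbin--Salamon index of its linearized flow in the constant trivialization. A small counterclockwise rotation of $\C^2$ has index $2$. Let $\nul(z)$ be the dimension of the fixed space of the linearized return map. We need three facts of linear algebra \cite{RS93,Lon02}:
\begin{itemize}
\item multiplying a path by a loop of degree $m$ in ${\rm Sp}(4)$ adds $2m$ to its index;
\item the shear $(q,y)\mapsto(q-tMy,y)$, $t\in[0,1]$, where $M$ is symmetric with one positive and one negative eigenvalue, has index $0$ and nullity $2$;
\item every non-degenerate path sufficiently close to a given path has index within $\frac12\nul$ of the index of the given path.
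\end{itemize}
Approximate a smooth $F$ by non-degenerate Hamiltonians, and apply (S3), the Arzel\`a--Ascoli theorem and the last fact. This gives:
\begin{equation}\label{eq-carrier}
\rho(F)\text{ is the action of an orbit }z\text{ of }F\text{ with }|\ind(z)-2|\le\tfrac12\nul(z).
\end{equation}

\section{Obstructions to path liftings}\label{sec-obs}

\subsection{Preparations}\label{ssec-prep}

Fix $\kk\in\Z_{\ge0}^2$, $b>0$, and a set
\[ V=\{\kk\cdot\mu<b_0,\ |z|<R_0\}\qquad\text{with }b_0<b. \]
Choose a smooth compactly supported function $G=g_1(\kk\cdot\mu)\,g_2(|z|)$, with $g_1,g_2$ non-negative and non-increasing, such that $G=b-\kk\cdot\mu$ on $V$. The flow of $G$ preserves $V$ and restricts there to the loop
\[ \phi_G^t(z_1,z_2)=(e^{2\pi ik_1t}z_1,\,e^{2\pi ik_2t}z_2). \]
For $\nu\ge0$, a $1$-periodic orbit of $-\nu G$ has action $-\nu\int_0^1(G-dG(Y))\,dt$, where $Y$ is the radial Liouville field. Since $G\ge0$ and $dG(Y)\le0$,
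\begin{equation}\label{eq-neg}
\text{every $1$-periodic orbit of $-\nu G$ has action at most $0$.}
\end{equation}

Now take a chart $\Psi:\T^2\times\{|y|\le\ep\}\to\C^2$ whose central torus has area class $x$, a height $h>0$, and $\nu\in[0,1]$. Assume that one of the following holds:
\begin{itemize}
\item[(a)] $\Psi$ is standard, and its image lies in $V$ if $\nu>0$;
\item[(b)] $\nu=1$ and the image of $\Psi$ lies in $V$.
\end{itemize}
Let $H=h(1-|y|/\ep)$ on the image of $\Psi$ and $H=0$ elsewhere. Put
\[ F_t=-\nu G+H\circ\phi_{\nu G}^t,\qquad v=x_1+\nu(\kk\cdot x-b),\qquad \xi_0=(1,0)+\nu\kk. \]
In case (a) we simply have $F=H-\nu G$. In case (b), $F$ is $1$-periodic in $t$.

\begin{lemma}\label{lem-spec}
If $\rho(F)>0$, then $\rho(F)-v$ has one of the two forms
\begin{align}
&h+n\cdot x, && n\in\Z^2,\ \ |\xi_0+n|\le h/\ep, \tag{top}\\
&m(x_2-x_1)+\ep\,|\xi_0+(-m,m)|, && m\in\Z. \tag{foot}
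\end{align}
\end{lemma}

\begin{proof}
Approximate $H$ uniformly by smooth functions $H_j=f_j(|y|)$, chosen as follows. We have $-h/\ep\le f_j'\le0$, the function $f_j$ is constant near $0$, it has slope $-h/\ep$ on $[\frac1j,\ep-\frac1j]$, it satisfies $f_j'<0<f_j''$ on $(\ep-\frac1j,\ep)$, and it vanishes on $[\ep,\infty)$. Let $F_j=(-\nu G)\#H_j$. For large $j$ we have $\rho(F_j)>0$. Let $z$ be an orbit of $F_j$ given by \eqref{eq-carrier}. By \eqref{eq-neg}, $z$ starts at a point $\Psi(q,y)$ with $|y|<\ep$. Put $\xi=-\nabla H_j(y)$, so that $|\xi|\le h/\ep$ and $\xi\cdot y=|\xi||y|$.

We claim that $\delta:=\xi-\nu\kk$ lies in $\Z^2$, that the action of $z$ is
\begin{equation}\label{eq-action}
H_j(y)+\xi\cdot(x+y)-\nu b,
\end{equation}
and that $\ind(z)$ is $2(\delta_1+\delta_2)$ plus the index of the shear defined by the Hessian of $H_j$ at $y$. The nullity of $z$ is that of the shear.

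In case (a), $F_j=H_j(y)+\nu\kk\cdot(x+y)-\nu b$ in the chart. So $z$ is a straight line with velocity $\delta$, its area is $\delta\cdot(x+y)$, and the claim follows. In case (b), $z(t)=\phi_G^{-t}(\zeta(t))$, where $\zeta$ is a $1$-periodic orbit of $H_j$ in the class $\xi\in\Z^2$. The orbit $\zeta$ has action $H_j(y)+\xi\cdot(x+y)$, and its index is $2(\xi_1+\xi_2)$ plus that of the shear. Composing with $\phi_G^{-t}$ changes the action by $-\int_0^1(G+\kk\cdot\mu)\,dt=-b$ and the index by $-2(k_1+k_2)$. This proves the claim.

Write $\delta=(1,0)+n$. Then $\xi=\xi_0+n$, and \eqref{eq-action} becomes
\[ \rho(F_j)-v=n\cdot x+f_j(|y|)+|y|\,|f_j'(|y|)|. \]
Only finitely many $n$ are possible. Pass to a subsequence along which $n$ is constant and one of the following two cases always occurs.

If $|y|\le\ep-\frac1j$, the last two terms have sum tending to $h$, and we obtain (top). If $|y|>\ep-\frac1j$, their sum tends to $\ep|\xi_0+n|$. In this case the Hessian of $H_j$ has eigenvalues $f_j''>0$ and $f_j'/|y|<0$. Hence $\ind(z)=2+2(n_1+n_2)$ and $\nul(z)=2$. Now \eqref{eq-carrier} forces $n_1+n_2=0$, and we obtain (foot).
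\end{proof}

\subsection{Proof of Theorem \ref{thm-energy}}

By compactness, the isotopy still lies in $\{\kk\cdot\mu<b\}$ after we decrease $b$ slightly. So we may assume that $x_1+\kk\cdot x>b$ for all $t$, and it suffices to prove
\begin{equation}\label{eq-goal}
x_1(T)+\kk\cdot x(T)-b\le\|K\|
\end{equation}
for every compactly supported $K$ that displaces $L_T$. Such a $K$ displaces a neighborhood $U$ of $L_T$. Choose $V$ containing all $L_t$, and then $G$, as in subsection \ref{ssec-prep}. Choose charts $\Psi_t$ as in (L3). Translating all charts slightly in the positive $y_2$-direction, we may assume that $x_1<x_2$ for all $t$. This does not decrease the left side of \eqref{eq-goal}.

We prepend two segments to the isotopy, obtaining charts $\Psi_\tau$, area classes $x(\tau)$ and numbers $\nu(\tau)$ for $\tau\in[-2,T]$. Write $r=x_1(0)$.
\begin{itemize}
\item On $[-2,-1]$ the charts are standard, $\nu=0$, and $x$ moves linearly from $(r,3r)$ to $x(0)$.
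\item On $[-1,0]$ the chart is $\Psi_0$, and $\nu$ increases linearly from $0$ to $1$.
\item On $[0,T]$ the charts are the given ones, and $\nu=1$.
\end{itemize}
The number $v(\tau)=x_1+\nu(\kk\cdot x-b)$ is positive throughout, and so is $x_2-x_1$. Fix $\eta>0$ with $v>\eta$ and $x_2-x_1>2\eta$ for all $\tau$. Fix $\ep\le\eta/(|\kk|+3)$ so small that all charts are defined on $\{|y|\le\ep\}$, with images in $V$ for $\tau\ge-1$ and in $U$ for $\tau=T$. Take the cube of subsection \ref{ssec-spectral} to contain these images and the supports of $G$ and $K$. With $F$ as in subsection \ref{ssec-prep}, the function
\[ u(\tau,h)=\rho(F)-v(\tau) \]
is continuous by (S1).

\medskip
\noindent\emph{Step 1: a gap.} The values (foot) with $m\ge0$ are non-negative. For $m\le-1$ we have $\ep|\xi_0+(-m,m)|\le\eta|m|$, so these values are at most $\eta-(x_2-x_1)$. This bound is less than $-\eta$ for every $\tau$, and less than $-r$ for $\tau=-2$. Lemma \ref{lem-spec} therefore shows that $u$ has the form (top) whenever
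\begin{equation}\label{eq-gap}
-\eta<u<0,\qquad\text{or}\qquad\tau=-2\ \text{ and }\ -r<u<0.
\end{equation}
Here we used that $\rho(F)=v+u>0$ in both cases, as $v(-2)=r$.

\medskip
\noindent\emph{Step 2: the initial value.} Let $\tau=-2$, so that $F=H$. For $0<h<r$ we have $0<\rho(H)\le h<r$ by (S4) and (S1). By \eqref{eq-gap}, $\rho(H)-h$ lies in the countable set $r\Z$. It is continuous in $h$ and tends to $0$ as $h\to0$, so it vanishes. Letting $h\to r$ gives $u(-2,r)=0$.

\medskip
\noindent\emph{Step 3: raising the peak.} Put $h(\tau)=re^{C(\tau+2)}$, with $C$ so large that
\begin{equation}\label{eq-fast}
h'(\tau)>|x'(\tau)|\,\big(h(\tau)/\ep+|\kk|+1\big)\qquad\text{for all }\tau,
\end{equation}
where $x'$ denotes the left derivative. Write $u(\tau)=u(\tau,h(\tau))$, so that $u(-2)=0$. We claim that $u(T)\ge0$.

If not, choose $\eta'\in(0,\eta)$ with $u(T)\le-\eta'$, and let $\tau_1$ be the first time at which $u=-\eta'$. For $\tau$ slightly less than $\tau_1$ we have $-\eta'<u(\tau)<0$. By \eqref{eq-gap},
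\[ u(\tau)=h(\tau)+n\cdot x(\tau)\quad\text{for some }n\in\Z^2\text{ with }|n|\le h(\tau)/\ep+|\kk|+1. \]
A single $n$ occurs along some sequence $\tau^j\nearrow\tau_1$. By continuity, both the equation and the bound hold for this $n$ at $\tau_1$. By \eqref{eq-fast}, the function $h+n\cdot x$ has positive left derivative at $\tau_1$. Hence $u(\tau^j)<u(\tau_1)=-\eta'$ for large $j$, which is a contradiction.

\medskip
\noindent\emph{Step 4: the upper bound.} At $\tau=T$, apply (S2) and (S5) to smooth approximations of $H$ supported in $U$, and use $-G\le0$. Together with Step 3 this gives
\[ v(T)\le\rho(F)\le\rho(-G)+\rho(H)\le\|K\|, \]
which is \eqref{eq-goal}.\qed

\subsection{Proof of (I) in Theorem \ref{thm-main}}

Suppose that $L_t$ is a lift. By Lemma \ref{lem-area} there are two cases.

If $x(t)=(r_t,s_t)$, put $\kk=(k,1)$. If $x(t)=(s_t,r_t)$, apply the symplectomorphism $(z_1,z_2)\mapsto(z_2,z_1)$ to the isotopy, after which its area class is $(r_t,s_t)$. In this case put $\kk=(1,k)$ for the ball and the ellipsoid, and $\kk=(0,1)$ for the polydisk, where $c\le d$.

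In every case the isotopy lies in $\{\kk\cdot\mu<b\}$, and $\kk\cdot\gamma(t)\ge kr_t+s_t$ because $r_t\le s_t$. So Theorem \ref{thm-energy} applies. Since $e(L_T)=r_T$ by (L2), it gives
\[ kr_T+s_T\le\kk\cdot\gamma(T)<b. \]
For the ball and the ellipsoid this says that $\gamma(T)\in\mu(X)$. For the polydisk it says that $s_T<d$. Moreover $r_T=e(L_T)<c$ by (L2), so again $\gamma(T)\in\mu(X)$. This contradicts the hypothesis.\qed

\section{Construction of path lifting}\label{sec-con}

\subsection{Folding and twisting}

For $0<r\le s$, consider the polygon
\[ Q(r,s)=\big\{p\in\R_{\ge0}^2\ \big|\ p_2\le r+s,\ \ p_1\le r+\max(0,\,r-p_2/2)\big\}. \]

\begin{prop}\label{prop-family}
Let $\ep>0$. There are smooth families of embedded Lagrangian tori $\Lambda_{\sigma,\tau}$ and $\Lambda'_{\sigma,u}$, for $\sigma\ge1+3\ep$, $\tau\in[0,1]$ and $u\ge0$, with the following properties.
\begin{itemize}
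\item[(1)] $\Lambda_{\sigma,0}=L(1,\sigma)$ and $\Lambda_{\sigma,1}=\Lambda'_{\sigma,0}$.
\item[(2)] In $\C^2$, the torus $\Lambda_{\sigma,\tau}$ is Hamiltonian isotopic to $L(1,\sigma)$, and $\Lambda'_{\sigma,u}$ to $L(1,\sigma+u)$.
\item[(3)] The moment images of $\Lambda_{\sigma,\tau}$ and $\Lambda'_{\sigma,u}$ lie in $(1+3\ep)\,Q(1,\sigma)$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Plane curves.} In the $z_1$-plane, move $\partial D(1)$ inside $D(1+\ep)$, through embedded curves enclosing area $1$, to a curve $S$ in the slit disk $\{0<p_1<1+\ep,\ |q_1|<\frac12\}$.

In the $z_2$-plane, let $B$ be the closed disk $\{p_2\le2+4\ep\}$ and let $I=B\cap\R$. Choose a smooth family of embedded closed curves $\Gamma_\sigma\subset D(\sigma+1+3\ep)$, enclosing area $\sigma$, with $\Gamma_\sigma\cap B=I$. For instance, take a round disk of area slightly larger than $\sigma+1+2\ep$. Remove the lower half of $B$, which has area $1+2\ep$, together with a thin collar of the lower half of $\partial B$ and a thin channel leading to the outside. Then round the corners. Write $\Gamma_\sigma=I\cup J_\sigma$, where $J_\sigma$ is an arc that meets $B$ only at the endpoints of $I$.

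The curves $\partial D(\sigma+1+3\ep)$ and $\Gamma_\sigma$ bound a family of annuli, which is trivial because $\sigma$ ranges over an interval. Sweep out these annuli by closed curves, and shrink each curve by a homothety until it encloses area $\sigma$. This gives an isotopy from $\partial D(\sigma)$ to $\Gamma_\sigma$ within $\{p_2\le\sigma+1+3\ep\}$, which keeps the enclosed area fixed and is smooth in $\sigma$. Taking products, we have moved $L(1,\sigma)$ to $S\times\Gamma_\sigma$ with constant area class.

\medskip
\noindent\emph{The fold.} Choose a smooth non-increasing function $g$ on $[0,\infty)$ with $|g'|\le\frac12$, equal to $1+\ep$ near $0$ and to $0$ on $[2+3\ep,\infty)$. On $\{p_1>0,\ |q_1|<\frac12\}\times\C$, the Hamiltonian $g(p_2)q_1$ generates the symplectic embeddings
\[ \Phi_t(p_1,q_1,p_2,q_2)=\big(p_1+tg(p_2),\ q_1,\ p_2,\ q_2-tg'(p_2)q_1\big),\qquad t\in[0,1]. \]
They are smooth along $\{z_2=0\}$ because $g$ is constant near $0$. They preserve $p_2$, and are the identity where $p_2\ge2+3\ep$. Let $\Lambda_{\sigma,\tau}$ be the isotopy from $L(1,\sigma)$ to $S\times\Gamma_\sigma$ followed by $\Phi_t(S\times\Gamma_\sigma)$, parametrized smoothly by $\tau$. Its area class is constant, so (2) holds for it by (L1). It satisfies (3) because $g(p_2)\le\max(0,1+2\ep-p_2/2)$. It ends at
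\[ \Lambda_{\sigma,1}=N\cup(S\times J_\sigma),\qquad N=\Phi_1(S\times I)\subset\C\times B. \]

The purpose of the fold is that
\begin{equation}\label{eq-disjoint}
N\cap(S\times i\R)=\emptyset.
\end{equation}
Indeed, over $z_2=0$ the cylinder $N$ has $p_1>1+\ep$, whereas $p_1<1+\ep$ on $S$. Elsewhere $\Phi_1$ changes the angle $q_2\in\{0,\frac12\}$ by $|g'(p_2)q_1|<\frac14$, so the image does not lie over $i\R$.

\medskip
\noindent\emph{The twist.} Close up the diameter $B\cap i\R$, by an arc outside $B$, to a smooth embedded closed curve in $D(2+5\ep)$. By \eqref{eq-disjoint} and compactness, this curve has a closed annular neighborhood $A\subset D(2+5\ep)$ with
\[ N\cap(S\times A)=\emptyset. \]
The endpoints of $I$ are not in $A$, since $S\times\partial I\subset N$. They lie in different components of $\C\setminus A$, since $I$ crosses the closed curve once. Orient $J_\sigma$ as part of the counterclockwise curve $\Gamma_\sigma$. Let $f$ be a smooth function on the plane that equals $0$ on the component containing the initial point of $J_\sigma$, and $1$ on the other component. Its flow $\phi_f^u$ is supported in $A$. Define
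\[ \Lambda'_{\sigma,u}=N\cup\big(S\times\phi_f^u(J_\sigma)\big). \]
Since $\phi_f^u(J_\sigma)\subset J_\sigma\cup A$, the two cylinders meet only along $S\times\partial I$, and near this set their union is $S\times\Gamma_\sigma$. So $\Lambda'_{\sigma,u}$ is an embedded Lagrangian torus. The same inclusion gives (3), and (1) is clear.

The flow $\phi_f^u$ fixes the ends of $J_\sigma$, so
\[ \frac{d}{du}\int_{\phi_f^u(J_\sigma)}p_2\,dq_2=\int_{\phi_f^u(J_\sigma)}df=1. \]
Thus $\Lambda'_{\sigma,u}$ has area class $(1,\sigma+u)$. The isotopy $\Lambda'_{\sigma+t,u-t}$, $t\in[0,u]$, has constant area class and ends at $\Lambda_{\sigma+u,1}$. Now (2) follows from (L1).
\end{proof}

\subsection{Proof of (II) in Theorem \ref{thm-main}}

The set $\mu(X)$ is convex, relatively open in $\R^2_{\ge0}$, and preserved by decreasing either coordinate. So it contains $Q(r,s)$ as soon as it contains $(2r,0)$ and $(r,r+s)$. This is the case if $r<w$ and $(k+1)r+s<b$. Since $(k+2)w\le b$, the hypotheses give
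\[ Q(r_{t_*},s_{t_*})\subset\mu(X)\qquad\text{and}\qquad Q(r_t,r_t)\subset\mu(X)\ \text{ for }t\in[t_*,T]. \]
Note that $t_*<T$. By compactness there are $t_*<t_1<t_2<T$ and $\ep>0$ with
\begin{equation}\label{eq-room}
\begin{aligned}
(1+3\ep)\,Q(r_t,s_t)&\subset\mu(X)&&\text{for }t\in[t_*,t_2],\\
(1+3\ep)\,Q(r_t,(1+7\ep)r_t)&\subset\mu(X)&&\text{for }t\in[t_2,T].
\end{aligned}
\end{equation}

We fold during $[t_*,t_1]$ and twist during $[t_1,t_2]$, switching both operations off near the diagonal. Let $\chi_1,\chi_2,\psi$ be smooth functions with values in $[0,1]$ such that
\begin{itemize}
\item $\chi_1(t)=0$ for $t\le t_*$, and $\chi_1=1$ on a neighborhood of $[t_1,T]$;
\item $\chi_2(t)=0$ for $t\le t_1$, and $\chi_2(t)=1$ for $t\ge t_2$;
\item $\psi(\kappa)=0$ for $\kappa\le1+4\ep$, and $\psi(\kappa)=1$ for $\kappa\ge1+5\ep$.
\end{itemize}
Let $m$ be a smooth function with $m(\kappa)=\kappa$ for $\kappa\le1+6\ep$, and with $1+6\ep\le m(\kappa)\le\min(\kappa,1+7\ep)$ otherwise. Put
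\[ \kappa_t=\frac{s_t}{r_t},\qquad\tau_t=\chi_1(t)\psi(\kappa_t),\qquad u_t=\chi_2(t)\big(\kappa_t-m(\kappa_t)\big),\qquad\sigma_t=\kappa_t-u_t, \]
and define
\[ L_t=\sqrt{r_t}\cdot\begin{cases}
L(1,\kappa_t)&\text{if }\kappa_t<1+4\ep,\\
\Lambda_{\sigma_t,\tau_t}&\text{if }\kappa_t>1+3\ep\text{ and }u_t=0,\\
\Lambda'_{\sigma_t,u_t}&\text{if }\tau_t=1.
\end{cases} \]
We have $\tau_t=1$ on a neighborhood of the support of $u_t$, and $\sigma_t>1+3\ep$ in the last two cases. So every $t$ has a neighborhood on which one of the three formulas applies. They agree on overlaps by Proposition \ref{prop-family}(1), so $L_t$ is a smooth family. By Proposition \ref{prop-family}(2), $L_t$ is Hamiltonian isotopic in $\C^2$ to $L(r_t,s_t)$.

For $t\le t_*$ we have $L_t=L(r_t,s_t)\subset X$. For all $t$ we have $\sigma_t\le\kappa_t$, and for $t\ge t_2$ we have $\sigma_t\le1+7\ep$. Hence Proposition \ref{prop-family}(3) and \eqref{eq-room} give $L_t\subset X$ for $t\ge t_*$ as well. Thus $L_t$ is a lift of $\gamma$.\qed

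\subsection{Proof of Corollary \ref{cor-knot}}

Consider $\gamma(t)=(r,r+t)$ for $t\in[0,b]$. It starts in $\mu(X)$ and ends outside it. Since $(k+2)r<b$, part (II) applies with $t_*=0$ and gives a lift $L_t$. Suppose that a Hamiltonian diffeomorphism $\varphi$ of $X$ maps $L_{s-r}$ to $L(r,s)$. Then $\varphi(L_t)$, $t\in[s-r,b]$, is a lift of the part of $\gamma$ that starts at $(r,s)$. This contradicts part (I), so $L_{s-r}$ is knotted.\qed

\end{document}
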